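\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}

\title[Universal connections and push-forward formul{\ae}]{Universal connections and pointwise push-forward formul{\ae} for flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The universal vector bundles on a flag bundle of a Hermitian holomorphic vector bundle carry induced metrics. Fagioli proved that the Gysin formula for a polynomial in their Chern classes remains true for their Chern forms. We give a short proof of this theorem, with no curvature computation and no invariant theory. The difference of the two sides commutes with smooth pull-backs, which reduces the problem to the tautological bundle of a Grassmannian. There the difference is invariant and exact, hence zero.

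The same proof applies to every unitary connection on a smooth complex vector bundle.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a holomorphic vector bundle $E$ of rank $r$ on a complex manifold $X$, together with integers
\[
0=\rho_0<\rho_1<\dots<\rho_m=r .
\]
They define a flag bundle $\pi_\rho\colon\FF_\rho(E)\to X$, whose fibers have complex dimension $d_\rho$, and tautological sub-bundles $U_{\rho,l}\subset\pi_\rho^*E$ of rank $\rho_l$. We list the \emph{universal vector bundles} $U_{\rho,l}/U_{\rho,\ell}$, for $0\le\ell<l\le m$, as $\cE_1,\dots,\cE_N$.

Give the $j$-th Chern class weight $j$. Let $F$ be a complex polynomial in the Chern classes of $\cE_1,\dots,\cE_N$, homogeneous of weight $d_\rho+k$ with $k\ge0$. The classical Gysin formul{\ae} (see \cite{DP17} and its references) provide a polynomial $\Phi$ of weight $k$, depending only on $\rho$ and $F$, such that
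\begin{equation}\label{eq:gysin}
(\pi_\rho)_*F\bigl(c_\bullet(\cE_1),\dots,c_\bullet(\cE_N)\bigr)=\Phi\bigl(c_\bullet(E)\bigr)
\quad\text{in } H^{2k}(X,\C).
\end{equation}

\medskip
A Hermitian metric $h$ on $E$ induces, by restriction and quotient, a metric $H_j$ on each $\cE_j$. If we replace the Chern classes in \eqref{eq:gysin} by Chern forms and read $(\pi_\rho)_*$ as integration along the fibers, we obtain two cohomologous forms on $X$. The purpose of this note is to give a short proof that they coincide, which is the main theorem of \cite{Fag22}.

\begin{introtheorem}[Fagioli]\label{thm:intro}
For every Hermitian holomorphic vector bundle $(E,h)\to X$ and all $\rho$ and $F$ as above,
\[
(\pi_\rho)_*F\bigl(c_\bullet(\cE_1,H_1),\dots,c_\bullet(\cE_N,H_N)\bigr)=\Phi\bigl(c_\bullet(E,h)\bigr)
\]
at every point of $X$.
\end{introtheorem}

For powers of the hyperplane form on a projective bundle, this is due to Mourougane \cite{Mou04}, with other proofs by Guler \cite{Gul12} and Diverio \cite{Div16}. Diverio and Fagioli \cite{DF22} treated polynomials in the first Chern forms of the successive quotients $U_{\rho,l}/U_{\rho,l-1}$. Finski \cite{Fin22} independently obtained the case that gives the Jacobi--Trudi identity. Much of this work was motivated by Griffiths' question on the positivity of characteristic forms, which plays no role here.

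The proof in \cite{Fag22} follows the scheme of \cite{Gul12,DF22} and has three stages. First, the curvature of each universal bundle is computed in adapted coordinates. Next, it is split into horizontal and vertical parts and the fiber integral is expanded; by invariant theory, the result is a universal polynomial in the Chern forms of $E$. Finally, this polynomial is identified with $\Phi$ by testing on sums of ample line bundles. One could replace the second stage by an appeal to the equivariant Chern--Weil homomorphism \cite[Chapter~7]{BGV92}, or to the classification of the natural forms of a connection \cite{FH13,NS15}, at the price of importing those theories.

Our proof needs none of the three stages and neither of these theories. In particular, we never have to show beforehand that the push-forward is a polynomial in the curvature. Let $\Delta$ be the difference of the two sides in Theorem~\ref{thm:intro}. The argument is as follows.
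\begin{itemize}
\item The form $\Delta$ makes sense for any unitary connection, and it commutes with pull-back by smooth maps.
\item Locally, every unitary connection is pulled back from the tautological bundle of a Grassmannian.
\item On the Grassmannian, $\Delta$ is exact and invariant under the unitary group, hence zero.
\end{itemize}
The key point is to leave the holomorphic category. Holomorphic maps to a Grassmannian pull the tautological bundle back only to seminegative bundles, whereas smooth maps produce all unitary connections. As a by-product, we obtain the formula for all such connections (Theorem~\ref{thm:main}).

The ingredients are classical. The second step is the local case of the theorem of Narasimhan and Ramanan on universal connections \cite{NR61}, and we prove it in a few lines by a variant of their construction. The third is \'E.~Cartan's argument on invariant forms of symmetric spaces \cite{Car29}. The study of characteristic forms through invariant forms on Grassmannians goes back to Chern \cite{Che46}, and reduction to universal connections is a standard device, used for instance by Cheeger and Simons \cite{CS85}. Our contribution is to observe that these ideas suffice for Theorem~\ref{thm:intro}; we do not know of an earlier proof of it along these lines. Apart from the basic properties of Chern forms and fiber integrals, the only result we quote in the proof is the cohomological formula \eqref{eq:gysin}, which defines $\Phi$.

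\subsubsection*{Notation}
A \emph{unitary bundle} is a smooth complex vector bundle over a smooth manifold, with a Hermitian metric and a connection $\nabla$ preserving it. Isomorphisms of unitary bundles respect both the metric and the connection. The Chern forms are defined by $\sum_jc_j(E,\nabla)=\det\bigl(1+\frac{i}{2\pi}\nabla^2\bigr)$. They commute with pull-back and represent the Chern classes. For the Chern connection of a Hermitian holomorphic bundle they are the forms $c_j(E,h)$. The conjugate transpose of a matrix $u$ is written $u^\dagger$.

\section{Flag bundles}

Let $(E,\nabla)$ be a unitary bundle of rank $r$ over a smooth manifold $X$. A point of $\FF_\rho(E)$ over $x\in X$ is a chain of complex subspaces $V_0\subset\dots\subset V_m=E_x$ with $\dim V_l=\rho_l$, and the fiber of $U_{\rho,l}$ at that point is $V_l$. Thus $\pi_\rho$ is a smooth fiber bundle whose fibers are compact complex manifolds.

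\subsection{Universal vector bundles}
If $W$ is a sub-bundle of a unitary bundle with connection $D$, and $P$ is the orthogonal projection onto $W$, then $PD$ is a unitary connection on $W$. We call it the \emph{projected connection}. Its formation commutes with pull-back.

With its quotient metric, $\cE_j=U_{\rho,l}/U_{\rho,\ell}$ is isometric to the sub-bundle
\[
U_{\rho,l}\cap U_{\rho,\ell}^{\perp}\subset\pi_\rho^*E
\]
through $[s]\mapsto P_js$, where $P_j$ is the orthogonal projection onto this sub-bundle. We identify the two and give $\cE_j$ the projected connection
\[
\nabla_j:=P_j\circ\pi_\rho^*\nabla .
\]
The following standard fact relates this to the holomorphic setting.

\begin{lemma}\label{lem:chern}
If $\nabla$ is the Chern connection of a Hermitian holomorphic bundle $(E,h)$, then $\nabla_j$ is the Chern connection of $(\cE_j,H_j)$.
\end{lemma}

\begin{proof}
Since $\nabla_j$ is unitary, it suffices to show that $\nabla_j^{0,1}=P_j\bar\partial$ annihilates holomorphic sections of $\cE_j$. Such a section is locally $P_js$, with $s$ a holomorphic section of $U_{\rho,l}$. The difference $w=s-P_js$ is a smooth section of the holomorphic sub-bundle $U_{\rho,\ell}$. So $\bar\partial w$ takes values in $U_{\rho,\ell}$, on which $P_j$ vanishes. Hence $P_j\bar\partial(P_js)=P_j\bar\partial s-P_j\bar\partial w=0$.
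\end{proof}

\subsection{Push-forwards}
The push-forward of a form $\alpha$ of degree $2d_\rho+q$ on $\FF_\rho(E)$ is the $q$-form on $X$ given by
\begin{equation}\label{eq:fiber}
\bigl((\pi_\rho)_*\alpha\bigr)_x(v_1,\dots,v_q)=\int_{\FF_\rho(E_x)}\alpha(\tilde v_1,\dots,\tilde v_q,\,\cdot\,),
\end{equation}
where the $\tilde v_i$ are arbitrary lifts of the $v_i$ along the fiber. This operation commutes with $d$ and induces the Gysin map in cohomology.

From now on we fix $\rho$, $F$ and $\Phi$. All we use about $\Phi$ is that \eqref{eq:gysin} holds for algebraic vector bundles of rank $r$ over smooth complex projective varieties. An explicit polynomial with this property is given in \cite[Proposition~1.2]{DP17}.

\section{The tautological bundle of the Grassmannian}

Let $\GG_r(\C^p)$ be the Grassmannian of $r$-planes in $\C^p$, and let $\gamma\subset\GG_r(\C^p)\times\C^p$ be its tautological bundle. We give $\gamma$ the standard metric and the connection $\nabla^\gamma$ projected from the trivial connection $d$. The group $U(p)$ acts on $\gamma$ preserving both.

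\begin{lemma}[Narasimhan--Ramanan, local form]\label{lem:local}
Let $(E,\nabla)$ be a unitary bundle of rank $r$ over $X$. Every point of $X$ has a neighborhood $\Omega$ with a smooth map $f\colon\Omega\to\GG_r(\C^p)$, for some $p$, such that $(E,\nabla)|_\Omega\simeq f^*(\gamma,\nabla^\gamma)$.
\end{lemma}

\begin{proof}
We first write $\nabla$ locally as a convex combination of flat connections. In a unitary frame on a coordinate neighborhood $\Omega$, we have $\nabla=d+A$ with $A$ skew-Hermitian. Expanding in a basis gives
\[
A=\sum_{\nu=1}^{M}a_\nu\,S_\nu\,dy_\nu ,
\]
where the $a_\nu$ are smooth real functions, the $S_\nu$ are constant skew-Hermitian matrices, and the $y_\nu$ are real coordinate functions, with repetitions allowed. After shrinking $\Omega$, we can choose a constant $t$ with $t>M|a_\nu|$ on $\Omega$ for all $\nu$. Set
\[
\lambda_{\pm\nu}=\frac1{2M}\pm\frac{a_\nu}{2t},\qquad g_{\pm\nu}=\exp(\pm t\,y_\nu S_\nu).
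\]
Let $\mu$ range over $\pm1,\dots,\pm M$. The $\lambda_\mu$ are positive with sum $1$, the $g_\mu$ are unitary, and
\[
\sum_\mu\lambda_\mu\,g_\mu^\dagger dg_\mu=\sum_{\nu=1}^M(\lambda_\nu-\lambda_{-\nu})\,t\,S_\nu\,dy_\nu=A .
\]

Now put $p=2Mr$ and stack the blocks $\sqrt{\lambda_\mu}\,g_\mu$ into a $p\times r$ matrix $u$. Then
\[
u^\dagger u=\sum_\mu\lambda_\mu I=I,\qquad
u^\dagger du=\sum_\mu\Bigl(\tfrac12\,d\lambda_\mu\,I+\lambda_\mu\,g_\mu^\dagger dg_\mu\Bigr)=A .
\]
Define $f(x)$ to be the image of $u(x)$. By the first identity, $u$ is an isometry from $E|_\Omega$ onto $f^*\gamma\subset\Omega\times\C^p$, and the orthogonal projection onto $f^*\gamma$ is $uu^\dagger$. By the second, every section $s$ of $E|_\Omega$ satisfies
\[
(f^*\nabla^\gamma)(us)=uu^\dagger d(us)=u(ds+As)=u\nabla s .\qedhere
\]
\end{proof}

\begin{lemma}[Cartan]\label{lem:cartan}
An exact $U(p)$-invariant form $\alpha$ of even degree on $\GG_r(\C^p)$ is zero.
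\end{lemma}

\begin{proof}
In degree $0$ there is nothing to prove. Otherwise $\alpha=d\eta$ with $\eta$ of odd degree. Averaging over $U(p)$, we may assume that $\eta$ is invariant. Given $V\in\GG_r(\C^p)$, let $\tau\in U(p)$ act as $1$ on $V$ and as $-1$ on $V^\perp$. It fixes the point $V$ and acts as $-1$ on the tangent space $\operatorname{Hom}(V,V^\perp)$. Therefore $\eta_V=(\tau^*\eta)_V=-\eta_V$. Since $V$ is arbitrary, $\eta=0$, and so $\alpha=0$.
\end{proof}

\section{Pointwise universal Gysin formul{\ae} for flag bundles}

\subsection{The error form}
To each unitary bundle $(E,\nabla)$ of rank $r$ over $X$ we attach the $2k$-form
\[
\Delta(E,\nabla):=(\pi_\rho)_*F\bigl(c_\bullet(\cE_1,\nabla_1),\dots,c_\bullet(\cE_N,\nabla_N)\bigr)-\Phi\bigl(c_\bullet(E,\nabla)\bigr).
\]

\begin{lemma}\label{lem:natural}
If $f\colon X'\to X$ is smooth and $(E',\nabla')\simeq f^*(E,\nabla)$ as unitary bundles, then $\Delta(E',\nabla')=f^*\Delta(E,\nabla)$.
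\end{lemma}

\begin{proof}
We mark with a prime the objects attached to $E'$. The isometries $E'_x\to E_{f(x)}$ send flags to flags. They therefore define a smooth map $\hat f\colon\FF_\rho(E')\to\FF_\rho(E)$ covering $f$, which maps each fiber biholomorphically onto a fiber. The pull-back by $\hat f$ of $\pi_\rho^*E$, with its metric, connection and tautological filtration, is $(\pi'_\rho)^*E'$ with the corresponding data. Hence $\hat f^*(\cE_j,\nabla_j)\simeq(\cE'_j,\nabla'_j)$, and
\[
c_\bullet(\cE'_j,\nabla'_j)=\hat f^*c_\bullet(\cE_j,\nabla_j),\qquad c_\bullet(E',\nabla')=f^*c_\bullet(E,\nabla).
\]
Finally, $d\hat f$ sends lifts of a vector $v$ to lifts of $df(v)$. A change of variables in \eqref{eq:fiber} thus gives $(\pi'_\rho)_*\hat f^*=f^*(\pi_\rho)_*$, and the lemma follows.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every unitary bundle $(E,\nabla)$ of rank $r$ over a smooth manifold $X$,
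\[
(\pi_\rho)_*F\bigl(c_\bullet(\cE_1,\nabla_1),\dots,c_\bullet(\cE_N,\nabla_N)\bigr)=\Phi\bigl(c_\bullet(E,\nabla)\bigr).
\]
\end{theorem}

\begin{proof}
Consider first the tautological bundle over any $\GG_r(\C^p)$. The form $\Delta(\gamma,\nabla^\gamma)$ is exact, by \eqref{eq:gysin} applied to $\gamma$. It is $U(p)$-invariant by Lemma~\ref{lem:natural}, because $g^*(\gamma,\nabla^\gamma)\simeq(\gamma,\nabla^\gamma)$ for all $g\in U(p)$. So it vanishes by Lemma~\ref{lem:cartan}.

For a general $(E,\nabla)$ and any point of $X$, take $\Omega$ and $f$ as in Lemma~\ref{lem:local}. Then Lemma~\ref{lem:natural} gives
\[
\Delta(E,\nabla)|_\Omega=f^*\Delta(\gamma,\nabla^\gamma)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Apply Theorem~\ref{thm:main} to the Chern connection of $(E,h)$. By Lemma~\ref{lem:chern}, $c_\bullet(\cE_j,\nabla_j)=c_\bullet(\cE_j,H_j)$ for every $j$.
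\end{proof}

\section{An application}

We end with an illustration, which is not needed above. The Jacobi--Trudi identity for Chern connections (see \cite{Fin22} and \cite[Section~4.1]{Fag22}) holds for all unitary connections.

Define the Segre forms of a unitary bundle by $\sum_qs_q(E,\nabla)=\bigl(\sum_jc_j(E,\nabla)\bigr)^{-1}$, with $s_q=0$ for $q<0$. Take $\rho=(0,1,\dots,r)$, and let $\xi_i$ be minus the first Chern form of the projected connection on $U_{\rho,r-i+1}/U_{\rho,r-i}$.

\begin{proposition}
For all integers $\sigma_1\ge\dots\ge\sigma_r\ge0$,
\[
(\pi_\rho)_*\bigl(\xi_1^{\sigma_r}\wedge\xi_2^{\sigma_{r-1}+1}\wedge\dots\wedge\xi_r^{\sigma_1+r-1}\bigr)
=\det\bigl(s_{\sigma_i+j-i}(E,\nabla)\bigr)_{1\le i,j\le r}.
\]
\end{proposition}

\begin{proof}
Put $b_i=\sigma_{r-i+1}+i-1$. By \cite[Proposition~1.2]{DP17}, the polynomial $\Phi$ attached to $\prod_i\xi_i^{b_i}$ is the coefficient of $(t_1\cdots t_r)^{r-1}$ in
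\[
\prod_it_i^{b_i}\;\prod_{i<j}(t_i-t_j)\;\prod_i\Bigl(\sum_{q\ge0}s_q\,t_i^{-q}\Bigr).
\]
Since $\prod_{i<j}(t_i-t_j)=\det(t_i^{r-j})$, this coefficient is $\det(s_{b_i-j+1})$. Reversing the order of both rows and columns gives $\det(s_{\sigma_i+j-i})$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
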